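\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\hypersetup{colorlinks,linkcolor=blue,citecolor=blue}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{\bf\Large Nonlinear scalar field equations via a coercive functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} {\small We study the equation $-\Delta u=f(u)$, $u\in H^1(\R^N)$, $N\geq3$, under the Berestycki--Lions conditions. We give a short proof of the results of Berestycki--Lions, Mederski and Jeanjean--Lu on ground states, least energy nonradial solutions, and infinitely many radial and nonradial solutions. Every solution is obtained by dilating a critical point of one coercive functional, of a type used by Alves and by Lu, so that direct minimization and Clark's theorem suffice. Steiner symmetrization removes the lack of compactness, and the odd mappings needed for multiplicity are given by a one-line formula. The proof also shows that two least nonradial energy levels coincide, as asked by Jeanjean and Lu.}

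\tableofcontents

\section{Introduction}
This paper is about the equation
\begin{equation}\label{eq}
 -\Delta u=f(u)\quad\text{in }\R^N,\qquad u\in H^1(\R^N),
\end{equation}
with $N\geq3$. The following conditions are in force throughout.
\begin{itemize}
 \item[$(f1)$] $f\in C(\R,\R)$ is odd.
 \item[$(f2)$] $-\infty<\liminf_{t\to0}f(t)/t\leq\limsup_{t\to0}f(t)/t<0$.
 \item[$(f3)$] $f(t)/|t|^{\frac{N+2}{N-2}}\to0$ as $|t|\to\infty$.
 \item[$(f4)$] The primitive $F(t):=\int_0^tf(s)\,ds$ is positive at some $\zeta>0$.
\end{itemize}
By a solution we mean a critical point of the energy
\[
 J(u):=\frac12\int_{\R^N}|\nabla u|^2dx-\int_{\R^N}F(u)\,dx,
\]
and by a ground state a solution of least energy among the nontrivial ones.

Berestycki and Lions \cite{BL1,BL2} found a positive ground state and infinitely many radial solutions by solving constrained problems. Jeanjean and Tanaka \cite{JT} identified the ground state energy with the mountain pass level
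\[
 c_{mp}:=\inf_{\gamma\in\Gamma}\max_{[0,1]}J\circ\gamma,\qquad
 \Gamma:=\{\gamma\in C([0,1],H^1(\R^N))\mid\gamma(0)=0,\ J(\gamma(1))<0\}.
\]
Hirata, Ikoma and Tanaka \cite{HIT} recovered the radial solutions by a minimax argument in a space enlarged by a scaling parameter.

The first nonradial solutions under $(f1)$--$(f4)$ are due to Mederski \cite{Me}, who used a critical point theory on a topological manifold and a profile decomposition. Jeanjean and Lu \cite{JL} gave a second proof, with sharper information on the energies. It combines a symmetric version of the monotonicity trick, a decomposition of bounded Palais--Smale sequences and a comparison functional. For multiplicity there is also an approach through deformations adapted to the Poho\v{z}aev identity, see Ikoma \cite{Ik} and the recent paper of Ji and Luo \cite{JiLuo}.

We prove all four main theorems of \cite{JL} without any of these tools. The first two go back to \cite{BL1,BL2}.

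\begin{theorem}\label{T1}
Equation \eqref{eq} has a positive ground state.
\end{theorem}

\begin{theorem}\label{T2}
Equation \eqref{eq} has a sequence of distinct radial solutions $\{v_k\}$ with $J(v_k)\to+\infty$.
\end{theorem}

For the other two, let $N\geq4$ and $2\leq M\leq N/2$, and put $d:=N-2M$. Write $x=(x_1,x_2,x_3)\in\R^M\times\R^M\times\R^d$, the last block being absent if $d=0$. Set $\tau x:=(x_2,x_1,x_3)$ and
\begin{gather*}
 \cO_1:=\cO(M)\times\cO(M)\times\mathrm{id},\qquad \cO_2:=\cO(M)\times\cO(M)\times\cO(d),\\
 X_i:=\{u\in H^1(\R^N)\mid u\circ\tau=-u\ \text{ and }\ u\circ g=u\text{ for all }g\in\cO_i\},\qquad i=1,2.
\end{gather*}
Then $X_2\subset X_1$, and every nonzero element of $X_1$ is nonradial and changes sign. These symmetries were introduced, under stronger hypotheses on $f$, by Bartsch and Willem \cite{BW} and by Lorca and Ubilla \cite{LU}.

\begin{theorem}\label{T3}
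Let $N\geq4$ and $2\leq M\leq N/2$. There is a solution $v\in X_2\setminus\{0\}$ of \eqref{eq} which has least energy among all nontrivial solutions in $X_1$, hence also among those in $X_2$. It satisfies $J(v)>2c_{mp}$.
\end{theorem}

\begin{theorem}\label{T4}
If in addition $N-2M\neq1$, then \eqref{eq} has a sequence of distinct solutions $\{v_k\}\subset X_2\setminus\{0\}$ with $J(v_k)\to+\infty$.
\end{theorem}

\begin{remark}
The function $v$ of Theorem \ref{T3} serves both as the solution $v$ of \cite[Theorem 1.3]{JL} and as the solution $v_0$ of \cite[Theorem 1.4]{JL}. So the least energies in $X_1$ and $X_2$ are equal, which answers question $(i)$ of \cite[Remark 6.2]{JL}.
\end{remark}

We now describe the proof and its sources. In place of $J$ we use
\[
 E(u):=\frac1{2q}\Big(\int_{\R^N}|\nabla u|^2dx\Big)^{q}-\int_{\R^N}F(u)\,dx,\qquad q:=\frac{N+2}{N-2}.
\]
This functional is coercive, and its nonzero critical points are dilations of solutions. The device is not ours. Alves \cite{Al} minimized such functionals, with any exponent larger than $N/(N-2)$, to get one positive solution of \eqref{eq}. He also applied Clark's theorem to them for a class of zero mass problems. Earlier, Lu \cite{Lu2} had applied Clark's theorem with the exponent $2$ and $N\geq5$ to find radial solutions of a degenerate Kirchhoff equation. The scaling which links Kirchhoff equations to \eqref{eq} is due to Azzollini \cite{Az}, and its effect on critical levels is computed in \cite{Lu1}. Our choice of $q$ merely makes this scaling an involution.

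What we add are three short arguments which let the device reach the nonradial results of \cite{Me,JL}.
\begin{itemize}
 \item The space $X_1$ has no compact embedding when $d\geq1$. We symmetrize in $x_3$ on each side of the cone $|x_1|=|x_2|$. This moves a minimizing sequence into a compact class, so no splitting of sequences is needed.
 \item Multiplicity requires odd mappings from spheres into $\{\int F(u)\,dx>0\}$. As in \cite[Theorem 10]{BL2} we use functions close to $\pm\zeta$ on most of a ball, but we take them of the form $\zeta\tanh(n\phi)$ with $\phi$ a polynomial. Dominated convergence then replaces the constructions and estimates of \cite{BL2} and \cite[Section 4]{JL}, in the radial and nonradial cases at once.
 \item For the bound $J(v)>2c_{mp}$ we cut $v$ in half, as in \cite{JL}. Strictness then follows from the strong maximum principle, without the symmetry theorem of \cite{BJM} or a deformation argument.
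\end{itemize}

Section \ref{S2} lists the classical results we use and relates $E$ to $J$. Section \ref{S3} deals with compactness, and Section \ref{S4} with the odd mappings. The theorems are proved in Section \ref{S5}, and Section \ref{S6} contains two complements.

\section{A coercive functional}\label{S2}
We write $H:=H^1(\R^N)$, $H_r$ for its radial subspace, $2^*:=2N/(N-2)=q+1$, and
\[
 D(u):=\int|\nabla u|^2,\qquad V(u):=\int F(u),\qquad\text{so that}\qquad J=\frac D2-V,\quad E=\frac{D^q}{2q}-V.
\]
Integrals are over $\R^N$ unless stated otherwise. By $(f1)$--$(f3)$, $F$ is even and
\begin{equation}\label{growth}
 |f(t)|\leq C(|t|+|t|^q)\qquad\text{for all }t\in\R,
\end{equation}
so $V$, $J$ and $E$ are even and of class $C^1$ on $H$. We fix $p\in(2,2^*)$ and, by $(f2)$, a number $\mu>0$ such that $f(t)t\leq-\mu t^2$ near $t=0$.

\subsection{Classical tools}
Besides the theorems of Sobolev and Rellich and the strong maximum principle, we use four facts.
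\begin{itemize}
 \item[(A)] \emph{Regularity and Poho\v{z}aev identity} (\cite{BK}, \cite[Proposition 1]{BL1}). Every solution lies in $W^{2,s}_{\rm loc}(\R^N)$ for all $s<\infty$, and every nontrivial solution belongs to
 \[
  \cP:=\{v\in H\setminus\{0\}\mid D(v)=2^*V(v)\}.
 \]
 \item[(B)] \emph{Lions' lemma} (\cite[Lemma 1.21]{Wi}). If $\{w_n\}$ is bounded in $H$ and $\sup_{y}\int_{B(y,1)}w_n^2\to0$, then $w_n\to0$ in $L^p(\R^N)$.
 \item[(C)] \emph{P\'olya--Szeg\H{o} inequality} (\cite[Section 8]{BS}). Let $1\leq m\leq N$ and $0\leq w\in H$. Let $w^*$ be obtained by replacing each section $w(x',\cdot)$, $x'\in\R^{N-m}$, by its symmetric decreasing rearrangement in $\R^m$. Then $w^*\in H$ and $D(w^*)\leq D(w)$. Moreover $w^*$ and $w$ are equimeasurable, so $V(w^*)=V(w)$.
 \item[(D)] \emph{Clark's theorem} (\cite{Cl}, \cite[Proposition 2.2]{He}). Let $I$ be an even $C^1$ functional on a Banach space $X$, bounded below, with $I(0)=0$ and satisfying the Palais--Smale condition. Suppose that for each $k$ there is an odd continuous $\gamma_k:\Sph^{k-1}\to X$ with $I\circ\gamma_k<0$, so that $\{I<0\}$ contains compact symmetric sets of arbitrarily large genus. Then $I$ has a sequence of negative critical values converging to $0$.
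\end{itemize}

Each $X\in\{H_r,X_1,X_2\}$ is the set of common fixed points of linear isometries of $H$ which preserve $E$, namely of maps $u\mapsto u\circ g$ and $u\mapsto-u\circ\tau$. Hence the gradient of $E$ at a point of $X$ lies in $X$, and \emph{critical points of $E|_X$ are critical points of $E$}. This is Palais' principle \cite{Pa}.

\subsection{Coercivity and scaling}
\begin{lemma}\label{coercive}
$E$ is bounded below on $H$, and $E(u)\to+\infty$ as $\|u\|_H\to\infty$.
\end{lemma}
\begin{proof}
The function $F(t)+\mu t^2/2$ is nonpositive near $0$, so by \eqref{growth} it is at most $C|t|^{2^*}$ on $\R$. Sobolev's inequality gives
\[
 E(u)\geq\frac1{2q}D(u)^q-CD(u)^{2^*/2}+\frac\mu2\|u\|_{L^2}^2,
\]
and $q>2^*/2$.
\end{proof}

For $t>0$ let $(t\star u)(x):=u(x/t)$. Dilations preserve $H_r$, $X_1$ and $X_2$, and
\begin{equation}\label{scaling}
 D(t\star u)=t^{N-2}D(u),\qquad V(t\star u)=t^NV(u).
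\end{equation}
For $u\in H\setminus\{0\}$ we define
\[
 \widehat u:=D(u)^{-2/(N-2)}\star u.
\]
Then $D(\widehat u)=1/D(u)$, so $u\mapsto\widehat u$ is an involution of $H\setminus\{0\}$.

\begin{lemma}\label{inversion}
A function $u\in H\setminus\{0\}$ is a critical point of $E$ if and only if $\widehat u$ solves \eqref{eq}. For $v\in\cP$ we have $J(v)=D(v)/N>0$ and
\begin{equation}\label{levels}
 E(\widehat v)=-\alpha\,\big(NJ(v)\big)^{-q},\qquad\text{where }\alpha:=\frac1{2^*}-\frac1{2q}>0.
\end{equation}
\end{lemma}
\begin{proof}
Let $t:=D(u)^{-2/(N-2)}$. Since $D(u)^{q-1}=t^{-2}$, the equation $E'(u)=0$ reads $-t^{-2}\Delta u=f(u)$, which is \eqref{eq} for $t\star u$. If $v\in\cP$, then $J(v)=(1/2-1/2^*)D(v)=D(v)/N$. By \eqref{scaling}, $V(\widehat v)=D(v)^{-2^*}V(v)=D(v)^{-q}/2^*$. Together with $D(\widehat v)^q=D(v)^{-q}$, this gives \eqref{levels}.
\end{proof}

\section{Compactness and symmetrization}\label{S3}
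Put $Y:=X_2$ if $d\neq1$. If $d=1$, let $Y$ be the set of $u\in X_2$ such that $|u|$ is nonincreasing in $|x_3|$.

\subsection{Compactness}
The $L^p$ compactness in the next lemma goes back to Strauss \cite{St} and Lions \cite{Li}. We include the usual proof by counting balls, cf.\ \cite[Theorem 1.24]{Wi}.

\begin{lemma}\label{compact}
Let $\{u_n\}$ be a bounded sequence of $H$ contained in $H_r$ or in $Y$. Along a subsequence, $u_n\rightharpoonup u$ in $H$, $u_n\to u$ in $L^p$ and almost everywhere, and
\begin{equation}\label{usc}
 \limsup_{n\to\infty}\int h(u_n)\leq\int h(u)\qquad\text{for }h(t)=F(t)\text{ and for }h(t)=f(t)t+\mu t^2.
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $u_n\to u$ weakly in $H$, in $L^2_{\rm loc}$ and almost everywhere. We claim that there are $\nu(y)$ disjoint unit balls, each carrying at least as much of $u_n^2$ as $B(y,1)$ does, where $\nu(y)$ is independent of $n$ and tends to infinity with $|y|$.

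In $H_r$, take rotated copies of $B(y,1)$. In $Y$, some block of $y$ satisfies $|y_i|\geq|y|/2$. If this block has dimension at least two, rotate it. Otherwise $i=3$, $d=1$ and, say, $y_3>0$. Then take the balls $B(y-2je_N,1)$ with $j$ an integer and $0\leq 2j\leq y_3-1$, and use the monotonicity in $|x_3|$.

By the claim, $\int_{B(y,1)}u_n^2\leq C/\nu(y)$, so $\sup_n\int_{B(y,1)}(u_n-u)^2\to0$ as $|y|\to\infty$. With the convergence in $L^2_{\rm loc}$, this gives $\sup_y\int_{B(y,1)}(u_n-u)^2\to0$. Hence $u_n\to u$ in $L^p$ by (B).

Both functions $h$ are nonpositive near $0$ and $o(|t|^{2^*})$ at infinity. So for each $\varepsilon>0$ there is $C_\varepsilon$ with $\varepsilon|t|^{2^*}+C_\varepsilon|t|^p-h(t)\geq0$ on $\R$. Applying Fatou's lemma to this function of $u_n$, and using the convergence in $L^p$, we get
\[
 \limsup_{n\to\infty}\int h(u_n)\leq\int h(u)+\varepsilon\sup_n\int|u_n|^{2^*}.
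\]
Now let $\varepsilon\to0$.
\end{proof}

The next proof follows a standard pattern, cf.\ \cite[Section 2.2]{Lu2}.

\begin{lemma}\label{PS}
Let $X=H_r$, or $X=X_2$ with $d\neq1$. Then $E|_X$ satisfies the Palais--Smale condition.
\end{lemma}
\begin{proof}
A Palais--Smale sequence $\{u_n\}$ is bounded by Lemma \ref{coercive}. Pass to a subsequence as in Lemma \ref{compact}, with limit $u\in X$, such that $\kappa_n:=D(u_n)^{q-1}\to\kappa\geq0$. Put $g(t):=f(t)+\mu t$. From $E'(u_n)(u_n-u)\to0$ and $u_n\rightharpoonup u$ we obtain
\begin{equation}\label{PSeq}
 \kappa_nD(u_n-u)+\mu\|u_n-u\|_{L^2}^2=\int g(u_n)u_n-\int g(u_n)u+o(1).
\end{equation}
By \eqref{growth}, $g=g_1+g_2$ with $g_1,g_2$ continuous, $|g_1(t)|\leq C|t|$ and $|g_2(t)|\leq C|t|^q$. The sequences $g_1(u_n)$ and $g_2(u_n)$ converge almost everywhere and are bounded in $L^2$ and $L^{2^*/q}=(L^{2^*})'$ respectively, so they converge weakly there. Thus $\int g(u_n)u\to\int g(u)u$.

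By \eqref{usc}, the right side of \eqref{PSeq} therefore has nonpositive upper limit. Hence $u_n\to u$ in $L^2$, and $D(u_n-u)\to0$ if $\kappa>0$. If $\kappa=0$, then $\nabla u_n\to0=\nabla u$ in $L^2$, and the conclusion is the same.
\end{proof}

\subsection{Symmetrization}
Let $\Omega:=\{x\in\R^N\mid|x_1|>|x_2|\}$, with characteristic function $\chi_\Omega$.

\begin{lemma}\label{symm}
\begin{itemize}
 \item[$(i)$] If $u\in X_1$, then $w:=|u|\chi_\Omega$ belongs to $H$, $D(u)=2D(w)$ and $V(u)=2V(w)$.
 \item[$(ii)$] For every $u\in H$ there is $u^\sharp\in H_r$ with $E(u^\sharp)\leq E(u)$. For every $u\in X_1$ there is $u^\sharp\in Y$ with $E(u^\sharp)\leq E(u)$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ Averaging over $\cO_1$ and antisymmetrizing under $\tau$ shows that $C_0^\infty\cap X_1$ is dense in $X_1$. A function $\phi\in C_0^\infty\cap X_1$ vanishes where $|x_1|=|x_2|$, since there $\tau x$ lies in the $\cO_1$-orbit of $x$. So $\phi\chi_\Omega$ is Lipschitz, with gradient $\chi_\Omega\nabla\phi$. By density, $u\chi_\Omega\in H$ with gradient $\chi_\Omega\nabla u$, and thus $w\in H$ with $|\nabla w|=\chi_\Omega|\nabla u|$. The two identities follow because $|\nabla u|^2$ and $F(u)$ are $\tau$-invariant, while $\Omega$ and $\tau\Omega$ partition $\R^N$ up to a null set.

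$(ii)$ For $u\in H$, take $u^\sharp:=|u|^*$ in (C) with $m=N$. Let $u\in X_1$. If $d=0$, take $u^\sharp:=u$. Otherwise let $w^*$ be the rearrangement of $w=|u|\chi_\Omega$ in the variable $x_3$. It is $\cO_2$-invariant and nonincreasing in $|x_3|$. It vanishes outside $\Omega$, because the definition of $\Omega$ does not involve $x_3$. Hence
\[
 u^\sharp:=w^*-w^*\circ\tau
\]
belongs to $Y$, and its two terms vanish outside the disjoint sets $\Omega$ and $\tau\Omega$ respectively. By (C) and $(i)$,
\[
 D(u^\sharp)=2D(w^*)\leq2D(w)=D(u),\qquad V(u^\sharp)=2V(w^*)=2V(w)=V(u).\qedhere
\]
\end{proof}

\section{Odd mappings}\label{S4}
\begin{lemma}\label{odd}
Let $X=H_r$ or $X=X_2$, with any $d\geq0$. For every $k\geq1$ there is an odd continuous mapping $\gamma_k:\Sph^{k-1}\to X$ with $E\circ\gamma_k<0$.
\end{lemma}
\begin{proof}
Let $Q(x):=1$ if $X=H_r$, and $Q(x):=|x_1|^2-|x_2|^2$ if $X=X_2$. For $l\in\Sph^{k-1}$ and $n\geq1$ put
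\[
 \phi_l(x):=Q(x)\sum_{j=1}^kl_j\,(1-|x|^2)_+^{\,j},\qquad\pi_n(l):=\zeta\tanh(n\phi_l).
\]
The function $\pi_n(l)(x)$ vanishes outside the open unit ball $B$ and is smooth in $(l,x)\in\Sph^{k-1}\times\overline B$. As $\tanh$ is odd, $\pi_n$ is an odd continuous mapping into $X$.

We claim that $V\circ\pi_n>0$ on $\Sph^{k-1}$ for some $n$. If not, there are points $l^n\in\Sph^{k-1}$ with $V(\pi_n(l^n))\leq0$, and $l^n\to l$ along a subsequence. On $B$ the function $\phi_l$ is a nonzero polynomial, so it is nonzero almost everywhere there. Hence $|\pi_n(l^n)|\to\zeta$ almost everywhere in $B$ along the subsequence. Dominated convergence gives $V(\pi_n(l^n))\to F(\zeta)|B|>0$, a contradiction.

Fix such an $n$. By \eqref{scaling} and $(N-2)q=N+2$,
\[
 E(t\star\pi_n(l))=t^N\Big(\frac{t^2}{2q}D(\pi_n(l))^q-V(\pi_n(l))\Big).
\]
Since $\Sph^{k-1}$ is compact, $\gamma_k(l):=t\star\pi_n(l)$ has the required property for small $t>0$.
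\end{proof}

\section{Proofs of the main results}\label{S5}
Theorems \ref{T1} and \ref{T3} rest on the same minimization.

\begin{lemma}\label{min}
Let $(X,X')=(H,H_r)$ or $(X,X')=(X_1,X_2)$. Then $J$ attains its infimum over $\cP\cap X$ at a point of $X'$, and every minimizer solves \eqref{eq}.
\end{lemma}
\begin{proof}
By Lemmas \ref{coercive} and \ref{odd}, $-\infty<\inf_XE<0$. By Lemma \ref{symm}$(ii)$ there is a minimizing sequence for $E|_X$ in $H_r$ in the first case, and in $Y$ in the second. It is bounded, so Lemma \ref{compact} provides a weak limit $u\in X'$. By \eqref{usc} with $h=F$ and the weak lower semicontinuity of $D$, we have $E(u)=\inf_XE$. Thus $u$ is a nonzero critical point of $E$. By Lemma \ref{inversion} and (A), $v:=\widehat u\in X'$ is a solution and lies in $\cP$.

For any $w\in\cP\cap X$ we have $E(\widehat w)\geq E(u)=E(\widehat v)$, and so $J(w)\geq J(v)$ by \eqref{levels}. If $J(w)=J(v)$, then $\widehat w$ also minimizes $E$ on $X$, and $w$ is a solution by Lemma \ref{inversion}.
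\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Let $c:=\min_\cP J$, which exists by Lemma \ref{min}. We first show that
\begin{equation}\label{positive}
 w\in\cP,\quad w\geq0,\quad J(w)=c\qquad\Longrightarrow\qquad w\text{ solves \eqref{eq} and }w>0\text{ in }\R^N.
\end{equation}
Indeed, $w$ is a solution by Lemma \ref{min}, and it is continuous by (A). By \eqref{growth}, $-\Delta w+aw\geq0$ with the locally bounded coefficient $a:=C(1+w^{q-1})$. The strong maximum principle \cite[Theorem 9.6]{GT} gives $w>0$.

If $v$ minimizes $J$ on $\cP$, then so does $|v|$. By \eqref{positive}, $|v|$ is a positive solution. It is a ground state because $\cP$ contains all nontrivial solutions.\qed

\subsection{Proof of Theorem \ref{T3}}
Let $v\in X_2$ be the minimizer of $J$ on $\cP\cap X_1$ given by Lemma \ref{min}. It is a solution, and by (A) it has least energy among the nontrivial solutions in $X_1$.

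By Lemma \ref{symm}$(i)$, $w:=|v|\chi_\Omega$ belongs to $\cP$ and $J(v)=2J(w)$. Since $w\geq0$ vanishes on the open set $\tau\Omega$, \eqref{positive} excludes $J(w)=c$. Hence $J(v)>2c$.

It remains to check that $c\geq c_{mp}$, for which we use the path of \cite{JT}. Take $z\in\cP$ with $J(z)=c$. By \eqref{scaling},
\[
 J(t\star z)=\Big(\frac{t^{N-2}}2-\frac{t^N}{2^*}\Big)D(z),
\]
which is largest at $t=1$ and negative for large $t$. Also $t\star z\to0$ in $H$ as $t\to0$. So for large $L$ the path $t\mapsto(Lt)\star z$, extended by $0$ at $t=0$, belongs to $\Gamma$, and the maximum of $J$ along it is $c$.\qed

\subsection{Proof of Theorems \ref{T2} and \ref{T4}}
Let $X=H_r$, or $X=X_2$ with $d\neq1$. By Lemmas \ref{coercive}, \ref{PS} and \ref{odd}, Clark's theorem (D) applies to $E|_X$. It gives critical points $u_k\in X\setminus\{0\}$ of $E$ with $E(u_k)\to0$. By Lemma \ref{inversion} and (A), the functions $v_k:=\widehat{u_k}\in X\setminus\{0\}$ solve \eqref{eq} and
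\[
 \alpha\,\big(NJ(v_k)\big)^{-q}=-E(u_k)\to0.
\]
Thus $J(v_k)\to+\infty$, and along a subsequence the $v_k$ are distinct.\qed

\section{Some remarks}\label{S6}
\begin{remark}
We only needed $c\geq c_{mp}$, but the equality, proved in \cite{JT}, is also quick. If $2^*V(u)>D(u)$, then $t\star u\in\cP$ for some $t<1$, and so $D(u)>D(t\star u)\geq Nc$. This applies to the endpoint of any $\gamma\in\Gamma$. Hence $\gamma$ passes through a point $u$ with $D(u)=Nc$. At that point $2^*V(u)\leq D(u)$ by the same observation, and therefore $J(u)\geq D(u)/N=c$.
\end{remark}

\begin{remark}
Theorem \ref{T4} does not cover $N=5$. Ji and Luo \cite{JiLuo} recently settled this case. They identify $\R^5$ with the traceless symmetric $3\times3$ matrices and work in
\[
 X:=\{u\in H\mid u(-x)=-u(x)\ \text{ and }\ u(RxR^{\top})=u(x)\text{ for all }R\in SO(3)\}.
\]
Our proof applies to their space with two changes. In Lemma \ref{odd}, take $Q(x):=\det x$. In Lemma \ref{compact}, note that every $x\neq0$ has an infinite orbit, since $SO(3)$ is connected and fixes only $0$. By compactness of the unit sphere, for each $\nu$ there is $\delta>0$ such that the orbit of every unit vector contains $\nu$ points at mutual distance at least $\delta$. This provides $\nu$ disjoint rotated copies of $B(y,1)$ as soon as $|y|\geq2/\delta$. The proofs of Lemma \ref{PS} and Theorem \ref{T4} are then unchanged, and they give nonradial solutions in $\R^5$ with energies tending to $+\infty$.
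\end{remark}

\end{document}
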